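\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Self-similar collapse and condensate growth with an anomalous exponent
in a fourth-order model of Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The nonlinear eigenvalue problem which describes the onset of condensation in the
fourth-order local approximation of the Boltzmann-Nordheim equation is shown to have a
solution, for the physical values of all parameters. The corresponding self-similar
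distribution is bounded before the blow-up time and has a sharp front, which reaches zero
energy at that time. It leaves behind the spectrum $x^{-\nu}$ with
$\frac{11}{10}<\nu<\frac76$, so that $\nu$ is not the Kolmogorov-Zakharov exponent.
The solution is continued self-similarly past blow-up, with a Dirac mass at the origin
which grows like a superlinear power of time. The proof combines a two-parameter shooting
argument with a concavity constraint in time, and it needs no computer assistance.
\end{abstract}

\section{Introduction}

Solutions of the isotropic Boltzmann-Nordheim equation for bosons can blow up and form a
Dirac mass at zero energy in finite time \cite{EV15}. The physical literature describes
this transition in much more detail \cite{ST97,LLPR01,CP04,JPR06,Spo10}. A self-similar
wave travels towards the energy $x=0$ and leaves behind a power law $x^{-\nu}$. After its
arrival, a second self-similar regime feeds a condensate, whose mass grows like a power of
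time. The exponent $\nu$ is given neither by dimensional analysis nor by a conservation
law. It is an eigenvalue of the nonlinear profile equation, and it is expected to be
{\em anomalous}, that is, different from the Kolmogorov-Zakharov value $\frac76$, which
corresponds to a constant particle flux. This picture rests on numerical evidence. As
noted recently in \cite{EV26}, the existence of a blow-up profile for the kinetic equation
has not been proved.

The same question has been asked for the local approximation
\begin{equation}\label{0}
  x^{1/2}u_t=J_{xx},\qquad
  J=x^{13/2}u^4(u^{-1})_{xx}=x^{13/2}(2uu_x^2-u^2u_{xx}),\qquad x>0,
\end{equation}
of the cubic part of the collision operator \cite{DNPZ92,CP04,JPR06}. This model retains
the conservation of mass and energy, the entropy inequality, and the stationary power laws
of the kinetic equation. J\"ungel and Winkler developed its local existence theory on
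bounded intervals \cite{JW1} and proved that sufficiently concentrated data lead to blow-up
in $L^\infty$ \cite{JW2}. Their argument relies on a moment inequality. It does not give the
location, the rate, or the shape of the singularity.

The work closest to the present one is that of Thalabard, Medvedev, Grebenev, and
Nazarenko \cite{TMGN22}. Their simulations of (\ref{0}) show a self-similar collapse with a
sharp front and $\nu\approx1.159$. (For the kinetic equation, the computed value
$\nu\approx1.234$ lies on the other side of $\frac76$.) They rewrote the eigenvalue problem
as the search for a homoclinic orbit in a four-dimensional system, derived the behavior at
the front formally, and conjectured that such an orbit exists for exactly one value of $\nu$.

For second-order diffusion equations, solutions of this type are obtained by phase plane
methods; see \cite{AG93} for the focusing problem in porous media and \cite{GNMSC14} for
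the Leith model of turbulence. For the thin-film equation, source-type profiles are known
\cite{BPW92}, but there mass conservation fixes the exponent and lowers the order of the
profile equation. Neither simplification is available for (\ref{0}). To our knowledge, no
self-similar collapse has been constructed for this equation.

In this paper we prove the existence part of the conjecture in \cite{TMGN22} for (\ref{0}),
we show that the exponent obtained is anomalous, and we construct the subsequent condensation
stage. The condensate enters the notion of solution as follows.

\begin{defi}\label{defi1}
  Let $u\in C^0((0,\infty)\times\R)$ and $M\in C^0(\R)$ be nonnegative, let $u$ be smooth in
  $\{u>0,\ t\ne0\}$, and put $J=0$ in $\{u=0\}$. We call $(u,M)$ a {\em weak solution of
  (\ref{0}) with condensate mass $M$} if $x^{1/2}u$ and $J$ belong to
  $L^1_{loc}([0,\infty)\times\R)$ and
  \begin{equation}\label{0w}
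    -\int_\R M(t)\varphi_t(0,t)\,dt-\int_\R\int_0^\infty x^{1/2}u\varphi_t\,dxdt
    =\int_\R\int_0^\infty J\varphi_{xx}\,dxdt
  \end{equation}
  for all $\varphi\in C_0^\infty([0,\infty)\times\R)$.
\end{defi}

The test functions are not restricted at $x=0$, so the measure $M\delta_0+x^{1/2}u\,dx$
loses neither mass nor energy there. We place the blow-up at $t=0$.

\begin{theo}[Self-similar collapse and condensation]\label{theo}
  There exist
  \[
    \nu\in\Big(\frac{11}{10},\frac76\Big)
  \]
  and a weak solution $(u,M)$ of (\ref{0}) such that, with $d=\frac1{2\nu-2}$,
  \[
    u(x,t)=|t|^{-\nu d}\,\phi_\pm\big(x|t|^{-d}\big)\quad\mbox{for }\pm t>0,
    \qquad u(x,0)=x^{-\nu}.
  \]
  The function $u$ is nondecreasing in $t$, we have $\xi^\nu\phi_\pm(\xi)\to1$ as
  $\xi\to\infty$, and the following holds.

  (i) Collapse. The profile $\phi_-\in C^1([0,\infty))$ is bounded. For some $\xi_0>0$, it
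  vanishes in $[0,\xi_0]$, is positive and smooth in $(\xi_0,\infty)$, and satisfies
  \[
    \phi_-(\xi)\sim\Big(\frac{8d}{75\,\xi_0^5}\Big)^{1/2}(\xi-\xi_0)^{3/2}
    \qquad\mbox{as }\xi\searrow\xi_0.
  \]
  Both $J$ and $J_x$ vanish at the front $x=\xi_0|t|^d$, and $M(t)=0$ for $t\le0$.

  (ii) Condensation. The profile $\phi_+$ is positive and smooth in $(0,\infty)$, and
  $\phi_+(\xi)\sim A\xi^{-7/6}$ as $\xi\searrow0$ for some $A>0$. Moreover,
  \[
    M(t)=\frac{7A^3}{36\gamma}\,t^\gamma\quad\mbox{for }t>0,
    \qquad\mbox{where }\gamma=\frac{3-2\nu}{4\nu-4}\in(1,2).
  \]
\end{theo}

In particular, $\|u(\cdot,t)\|_{L^\infty}=C|t|^{-\nu/(2\nu-2)}$ for $t<0$, and $x=0$ is
the only blow-up point. The constant at the front is the one predicted in \cite{TMGN22}.
The theorem does not assert uniqueness of $\nu$ or stability of the profiles. As the tail
$x^{-\nu}$ dictates, the mass is only locally finite, and we do not prove that solutions
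on a bounded interval approach this regime.

The profile $\phi_-$ is found by shooting from large energies, with $\nu$ as one of two
parameters. The main obstacle is that the profile equation has oscillatory modes. Orbits
may therefore graze the boundary of a shooting region, and a topological argument may
produce an orbit which has no front. We impose the constraint
\begin{equation}\label{concave}
  u_{tt}\le0\qquad\mbox{wherever}\quad (xu)_x\le0,
\end{equation}
and show that the relevant orbits never graze it. Two separate mechanisms are responsible.
Near the front, mass conservation gives a lower bound for the particle flux which rules out
a contact. Far from the front, a contact is ruled out by a Lyapunov functional. The two
ranges overlap for every $\nu\in[\frac{11}{10},\frac76)$. The topological step is in the
spirit of Wa\.zewski \cite{Waz47}, and the functional is modeled on the classical Lyapunov
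functions for third-order equations \cite{RSC74}.

Section \ref{sec.approx} sets up the shooting problem. The flux estimate is derived in
Section \ref{sec.flux}, and Section \ref{sec.alg} collects some algebraic inequalities.
These are used in Section \ref{sec.lyap} to exclude contacts. Section \ref{sec.top} contains
the topological argument. The two profiles are constructed in Sections \ref{sec.before} and
\ref{sec.after}, and they are joined in Section \ref{sec.proof}.

\section{A family of approximate problems}\label{sec.approx}

We parametrize the exponent by $r\in[0,1]$ and write
\[
  d=2r+3,\qquad \ell=3r+3,\qquad \nu=1+\frac1{2d}.
\]
Thus $r=0$ corresponds to $\nu=\frac76$, and $r=1$ to $\nu=\frac{11}{10}$. For $t<0$ we
look for a solution of the form
\begin{equation}\label{ansatz}
  u=x^{-\nu}w(\tau),\qquad e^\tau=d^{-4}|t|\,x^{-1/d}.
\end{equation}
Note that $\tau$ increases towards small energies. Primes denote derivatives with respect to
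$\tau$. Where $w>0$, put $y=-w'/w$, so that $-xu_x/u=\nu-y/d$, and let
\[
  \Pi(y)=\Big(\frac12-y\Big)\Big(d+\frac12-y\Big),\qquad K=w^3\big(y'+\Pi(y)\big),
  \qquad Q=\ell K-K'.
\]
Then
\begin{equation}\label{JKQ}
  J=d^{-2}x^{\ell/d}K,\qquad J_x=d^{-3}x^{r/d}Q,
\end{equation}
and (\ref{0}) becomes
\begin{equation}\label{KQ}
  K'=\ell K-Q,\qquad Q'=rQ+e^{-\tau}w'.
\end{equation}
In the variables $X=K/w^3$, $U=Q/w^3$, and $Z=e^{-\tau}w^{-2}$, we obtain the autonomous system
\begin{equation}\label{sys}
  \begin{aligned}
    y'&=X-\Pi(y), &\qquad X'&=(\ell+3y)X-U,\\
    U'&=(r+3y)U-Zy, & Z'&=(2y-1)Z.
  \end{aligned}
\end{equation}
Conversely, any solution of (\ref{sys}) with $Z>0$ yields a solution of (\ref{KQ}) through
$w=(e^\tau Z)^{-1/2}$. Translating a solution of (\ref{sys}) translates $w$ and multiplies it
by a positive constant.

Next, let $B_0=\Pi(0)=r+\frac74$, and introduce the decreasing $C^1$ function
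\[
  B(y)=\begin{cases} B_0-dy+2y^2, & y\le\frac12,\\[1mm]
  \frac34-(2r+1)(y-\frac12), & y\ge\frac12.\end{cases}
\]
With $q=y-\frac12$, we have
\[
  G(y):=B(y)-\Pi(y)=\begin{cases} y+y^2, & y\le\frac12,\\[1mm]
  \frac34+2q-q^2, & y\ge\frac12.\end{cases}
\]
Our shooting region is
\[
  \cR=\big\{y\ge0,\quad Z>0,\quad \max\{0,B(y)\}\le X\le U\le Z\big\}.
\]
Writing $\Sigma=X-B(y)$, we have $y'=G(y)+\Sigma\ge G(y)$ in $\cR$. For $y\le\frac12$, the
condition $\Sigma\ge0$ says that $w$ is a concave function of $e^\tau$, which is (\ref{concave}).
On three of the faces of $\cR$, the system gives
\begin{equation}\label{faces}
  \begin{aligned}
    (Z-U)'&=-(r+1)Z &&\mbox{if } U=Z,\\
    (U-X)'&=-(2r+2)X-Zy &&\mbox{if } U=X,\\
    X'&=-U &&\mbox{if } X=0.
  \end{aligned}
\end{equation}
To describe the face $\Sigma=0$, we put
\[
  B_1=(\ell+3y)B-GB_y,\qquad B_2=(r+3y)B_1-GB_{1,y},
\]
using the right derivative at $y=\frac12$. Then
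\begin{equation}\label{Sigma}
  \begin{aligned}
    \Sigma'&=(\ell+3y-B_y)\Sigma+(B_1-U),\\
    (B_1-U)'&=(r+3y)(B_1-U)+B_{1,y}\Sigma+(Zy-B_2).
  \end{aligned}
\end{equation}
For $y<\frac12$ one computes
\begin{equation}\label{B12}
  \begin{aligned}
    B_1&=\ell B_0-\big(6r^2+10r+\tfrac34\big)y+(2r-4)y^2+2y^3,\\
    B_2&=r\ell B_0+\rho y+\big(\tfrac{13}2-28r-10r^2\big)y^2+(4r-10)y^3,
  \end{aligned}
\end{equation}
where $\rho=\frac{33}2+34r+5r^2-6r^3\ge\frac{33}2(1+2r)$.

The approximate problems replace the condition at $x=\infty$ by initial data with large $Z$.
For $\eps>0$ and $(r,\theta)\in[0,1]^2$, we solve (\ref{sys}) forward from
\begin{equation}\label{data}
  y=\eps r,\qquad X=B(y),\qquad U=(1-\theta)B_1(y)+\theta B(y),\qquad Z=\frac{B_2(y)}y
  \qquad\mbox{at }\tau=0.
\end{equation}
By (\ref{B12}), the last expression extends continuously to $r=0$. We take $\eps$ so small
that, for all $r$, the data satisfy $y<\frac12$ and $0<B<B_1\le17<5/\eps\le Z$.

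\begin{lem}[The Kolmogorov-Zakharov exponent]\label{lemKZ}
  Let $r=0$. If $\theta=0$, then $(y,X,U)\equiv(0,\frac74,\frac{21}4)$ and $Z=Z(0)e^{-\tau}$.
  If $\theta>0$, then $y>0$ and $X>\frac74>B(y)$ for all $\tau>0$ in the interval of existence.
\end{lem}
\proof
The first statement is immediate. If $\theta>0$, then $K'(0)>0$ and $y''(0)>0=y'(0)$.
As long as $y\ge0$, the function $w$ is nonincreasing, and (\ref{KQ}) gives $K''\ge3K'$.
Hence $K$ increases, and so does $X=K/w^3$. Since $X>\frac74=\Pi(0)$, the function $y$
cannot return to zero.
\qed

\section{A lower bound for the particle flux}\label{sec.flux}

We call a solution of (\ref{sys}) on a bounded interval $[\tau_0,\tau_*)$ {\em admissible} if
it takes values in $\cR$ and $w^3(Z-U)\to0$ as $\tau\nearrow\tau_*$. Since
$w^3(Z-U)=e^{-\tau}w-Q$, it follows from (\ref{KQ}) that
\[
  \big(e^{-r\tau}w^3(Z-U)\big)'=-(r+1)e^{-(r+1)\tau}w.
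\]
Admissible solutions therefore satisfy the mass balance
\begin{equation}\label{mass}
  \frac UZ=1-(r+1)m,\qquad
  m(\tau)=\int_\tau^{\tau_*}\exp\Big(-\int_\tau^\sigma(r+1+y)\Big)d\sigma.
\end{equation}
From now on we use the abbreviations
\[
  \kappa=\frac y{1+y},\qquad \vartheta=\frac{11}{11+10r}.
\]
Observe that $G\partial_y=\kappa\partial_\kappa$ for $y\le\frac12$.

\begin{lem}[Flux estimate]\label{lemflux}
  Let $r\in[0,1]$. Every admissible solution satisfies
  \begin{align}
    Zy&<(r+1+y)U &&\mbox{where } 0<y\le\tfrac52,\label{flux1}\\
    \big(1-\vartheta(3\kappa)^r\big)Zy&\le rU &&\mbox{where } 0<y\le\tfrac12.\label{flux2}
  \end{align}
\end{lem}
\proof
For $y\in(0,\frac52]$, let $\bar y$ solve $\bar y'=G(\bar y)$ with $\bar y(0)=y$. This function
is global and increasing. Define
\[
  \bar m(y)=\int_0^\infty\exp\Big(-\int_0^\sigma(r+1+\bar y)\Big)d\sigma.
\]
Then $G\bar m_y=(r+1+y)\bar m-1$. As $y'\ge G(y)$ in $\cR$, comparison yields
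$m\le\bar m(y)<1/(r+1+y)$. Together with (\ref{mass}), this proves (\ref{flux1}).

The positive function $\mu=1/\bar m-(r+1+y)$ solves $G\mu_y=(\frac d2+q+\mu)\mu-G$.
Consider $\zeta=\mu-\frac1d(1-\frac q2)$ for $q\in[0,2]$. Since $G\ge\frac34$ in this range
and $d\ge3$, at any zero of $\zeta$ we have
\[
  G\zeta_y\le\frac{11+5q}{18}\Big(1-\frac q2\Big)-\frac56\cdot\frac34
  \le\frac{11}{18}-\frac58<0.
\]
But $\zeta>0$ at $q=2$, so $\zeta$ has no zero. At $q=0$ this gives
$\bar m(\frac12)\le2d/(d^2+2)$.

On $(0,\frac12]$, the function $k=1-\frac ry\big(1-(r+1)\bar m\big)$ satisfies $Gk_y=rk$.
Hence $k=k(\frac12)(3\kappa)^r$, where
\[
  k\Big(\frac12\Big)\le\frac{d+8}{d^2+2}=\frac{2r+11}{4r^2+12r+11}\le\vartheta.
\]
Finally, $1-rU/(Zy)\le k$ by (\ref{mass}), and (\ref{flux2}) follows.
\qed

\section{Some algebraic inequalities}\label{sec.alg}

The ranges of our two arguments will meet at
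\[
  \kappa_*=\frac3{20}(1-r),\qquad\mbox{that is, at}\qquad y_*=\frac{3(1-r)}{17+3r}.
\]
For $y<\frac12$, we have $(1+y)^{-3}B=B_0(1-\kappa)^3-d\kappa(1-\kappa)^2+2\kappa^2(1-\kappa)$.
Applying first $\ell-\kappa\partial_\kappa$ and then $r-\kappa\partial_\kappa$, we find
\[
  \frac{4B_1}{(1+y)^3}=P(\kappa):=a_0-a_1\kappa+a_2\kappa^2-a_3\kappa^3,\qquad
  \frac{4B_2}{(1+y)^3}=R(\kappa):=rP-\kappa P_\kappa,
\]
with
\[
  \begin{aligned}
    a_0&=12r^2+33r+21, &\qquad a_1&=60r^2+139r+66,\\
    a_2&=84r^2+187r+53, & a_3&=36r^2+81r.
  \end{aligned}
\]
We shall also need
\[
  \Phi(\kappa):=\kappa R_\kappa=(1-r)a_1\kappa-2(2-r)a_2\kappa^2+3(3-r)a_3\kappa^3.
\]

\begin{lem}[Properties of the barrier]\label{lembar}
  Let $r\in(0,1]$.

  (i) If $y\ge\frac12$ and $B(y)\ge0$, then $B_2>(r+1+y)B_1$.

  (ii) If $0<y<\frac12$ and $y\ge y_*$, then $(1-\vartheta(3\kappa)^r)B_2>rB_1$.

  (iii) If $r<1$, then $\Phi$ is positive and increasing in $(0,\kappa_*]$.
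\end{lem}
\proof
(i) Here $y\le\frac54$, so that $G>0$ and $B_1>0$. Moreover,
$B_{1,y}=\frac94-(2r+1)(3r+\frac52+8q)<0$. Thus $B_2>(r+3y)B_1\ge(r+1+y)B_1$.

(ii) Let $E=-P_\kappa$. The claim is that $\Gamma=(3\kappa)^{-r}\kappa E-\vartheta R$ is
positive. Differentiation gives
\[
  \kappa\Gamma_\kappa=\big((3\kappa)^{-r}-\vartheta\big)\Phi.
\]
The quadratic polynomial $\Phi/\kappa$ is convex and nonnegative at $\kappa=0$. At
$\kappa=\frac13$ it equals $-\frac13(14+180r+172r^2+48r^3)<0$. Hence $\Gamma$ first increases
and then decreases in $(0,\frac13]$, and it decreases throughout if $r=1$. It is therefore
enough to check $\kappa=\frac13$ and, if $r<1$, $\kappa=\kappa_*$.

By (\ref{B12}), the left derivative of $B_1$ at $y=\frac12$ is negative. Thus
$R>(r+\frac32)P>0$ at $\kappa=\frac13$, and
\[
  \Gamma\Big(\frac13\Big)=\frac r{11+10r}\big(10R-(11+10r)P\big)>0.
\]
Now let $r<1$. From $\ln\frac{20}9>\frac79$ and $(1-r)\ln(1-r)\ge-r+\frac{r^2}2$ we get
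\[
  \frac{1-r}{\vartheta(3\kappa_*)^r}
  =\Big(1+\frac{10r}{11}\Big)\Big(\frac{20}9\Big)^r(1-r)^{1-r}
  \ge\Big(1+\frac{10r}{11}\Big)\Big(1-\frac{2r}9+\frac{r^2}2\Big)\ge1+\frac{2r}3.
\]
As $E(\kappa_*)\ge a_1-\frac3{10}a_2>0$, this shows that $\Gamma/\vartheta\ge\frac r4(E-4P)$ at
$\kappa_*$. At that point,
\begin{align*}
  E-4P&\ge12r^2+7r-18+(72r^2+182r+158)\kappa_*-(228r^2+505r+212)\kappa_*^2\\
  &\ge1+\frac{1-r}{10}(47+153r+108r^2)-\frac{(1-r)^2}{10}(48+114r+52r^2)\ge\frac9{10}.
\end{align*}

(iii) Since $(3-r)a_3\le(2-r)a_2$, the function $\Phi_\kappa$ decreases in $[0,\frac3{20}]$.
Furthermore,
\begin{align*}
  \frac{\Phi_\kappa(\kappa_*)}{1-r}&\ge a_1-\frac35(2-r)a_2+\frac15(1-r)(3-r)a_3\\
  &=\frac15\big(12-25r+141r^2+189r^3+36r^4\big)>0.
\end{align*}
The claim follows because $\Phi(0)=0$.
\qed

\begin{lem}[A nonnegative quadratic form]\label{lemform}
  Let $0<r<1$, $0\le y\le y_1:=\frac3{17}(1-r)$, and $S\ge106r^2/(1-r)$. Put
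  \begin{gather*}
    \lambda=1-\frac r2-4y,\qquad a=5+\frac{13}2r,\qquad
    b=\frac{57r^2+48r-17}4+(28+18r)y-6y^2,\\
    \eta=\rho-B_{2,y},\qquad D=(2-4y)\rho+(r+4y)S.
  \end{gather*}
  Then for all real $z_1$, $z_2$, and $z$,
  \[
    z^2-(bz_1+\lambda z_2)z+\frac{a\lambda}2z_2^2+\eta z_1z_2+\frac D4z_1^2\ge0.
  \]
\end{lem}
\proof
We have $\lambda\ge\frac{10+7r}{34}$ and $2a-\lambda\ge9+13r$, whence
$\lambda(2a-\lambda)\ge\frac{45}{17}(1+r)^2$. After completing the squares in $z$ and $z_2$,
it remains to show that
\begin{equation}\label{disc}
  D\ge b^2+\frac{(2\eta-b\lambda)^2}{\lambda(2a-\lambda)}.
\end{equation}

\noindent\underline{Step 1.} \quad We bound the last term by $7+|b|$. By (\ref{B12}),
\[
  \eta=y\big(-13+56r+20r^2+(30-12r)y\big)\ge-13y+30y^2>-\frac32.
\]
If $\eta>0$, then
\[
  \eta\le\frac3{17}(1-r)(-7+51r+20r^2)\le\frac3{17}(-7+63r-51r^2)\le\frac32(1+r),
\]
where we used $20r^3\ge20r^2-5r$. In either case $8\eta^2\le7\lambda(2a-\lambda)$.

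Next, let $\hat b(y)=b+6y^2$, which is affine and increasing in $y$. Then
\[
  -\frac{17}4+26y\le b\le\hat b,\qquad \hat b(0)\le23r^2,\qquad
  \hat b(y_1)\le b_1:=\frac34+\frac{41}4r+11r^2.
\]
It follows that $\lambda(2|b|+1)\le2a$. This is obvious for $b\le0$, and for $b>0$ it is a
consequence of
\begin{align*}
  2a-\Big(1-\frac r2\Big)(2b_1+1)&=\frac12+(1-r)\Big(7+\frac34r-11r^2\Big)\\
  &\ge\frac12-\frac{13}4(1-r)+10(1-r)^2>0.
\end{align*}
Since $(2\eta-b\lambda)^2\le8\eta^2+2b^2\lambda^2$, the asserted bound follows.

\medskip
\noindent\underline{Step 2.} \quad We show that $D\ge b^2+|b|+7$. If $b\le0$, then
\[
  b^2+|b|+7\le\frac{21}4\Big(\frac{17}4-26y\Big)+7<33-66y\le D.
\]
If $b>0$, it suffices to prove that
\[
  \frac{33}2(1+2r)(2-4y)+(r+4y)\frac{106r^2}{1-r}\ge\hat b_+^2+\hat b_++7.
\]
The left-hand side is affine in $y$ and the right-hand side is convex, so only the endpoints
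matter. At $y=0$, the difference of the two sides is at least
\[
  26+43r+\Big(\frac{106}{r(1-r)}-529\Big)r^4.
\]
This is positive, because the bracket is at least $-105$, and is positive for $r\ge\frac34$.
At $y=y_1$, using $\frac1{1-r}\ge4r$, we see that the left-hand side is at least
$21+54r+98r^2+424r^4$. The right-hand side is at most $9+26r+133r^2+226r^3+121r^4$.
The difference is thus at least
\[
  (12+28r-35r^2)+r^3(303r-226).
\]
For $r\le\frac34$ the two summands are at least $12$ and $-10$, respectively. For
$r\ge\frac34$ both are positive. This proves (\ref{disc}).
\qed

\section{A differential inequality and absence of contacts}\label{sec.lyap}

The following lemma is the core of the construction.

\begin{lem}[Absence of contacts]\label{lemcontact}
  Let $r\in(0,1]$ and $\theta\in[0,1]$. Suppose that the solution of (\ref{sys}), (\ref{data})
  is admissible on $[0,\tau_*)$. Then $r<1$, $\theta>0$, and $\Sigma>0$ in $(0,\tau_*)$.
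\end{lem}
\proof
Note that $y>0$ throughout. We call $\tau_c\in[0,\tau_*)$ a contact point if
\[
  \Sigma=0,\qquad U\le B_1,\qquad Zy\ge B_2\qquad\mbox{at }\tau_c.
\]
By (\ref{data}), $\tau=0$ is a contact point. Every zero of $\Sigma$ in $(0,\tau_*)$ is a
minimum, so by (\ref{Sigma}) it is a contact point with $U=B_1$.

\medskip
\noindent\underline{Step 1.} \quad
A contact point with $y\ge\frac12$ is excluded by (\ref{flux1}) and Lemma \ref{lembar} (i).
One with $y_*\le y<\frac12$ is excluded by (\ref{flux2}) and Lemma \ref{lembar} (ii).
Hence $y<y_*$ at every contact point. Applied to $\tau=0$, this gives $r<1$.

\medskip
\noindent\underline{Step 2.} \quad
As long as $y<y_*$, define
\[
  z_1=w^3\Sigma,\qquad z_2=w^3(B_1-U)+\Big(5+\frac{11}2r\Big)z_1,\qquad z_3=w^3(Zy-B_2),
\]
and $S=Z-\rho$. We use (\ref{Sigma}), (\ref{B12}), and the identity
\begin{equation}\label{beta}
  (w^3Zy)'=Zw^3\Sigma\qquad\mbox{for }y\le\tfrac12.
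\end{equation}
In the notation of Lemma \ref{lemform}, they yield
\begin{equation}\label{zsys}
  z_1'=\lambda z_1+z_2,\qquad z_2'=az_2+z_3-bz_1,\qquad z_3'=(S+\eta)z_1-F,
\end{equation}
where
\[
  F=w^3(GB_{2,y}-3yB_2)=\frac14\big(w(1+y)\big)^3\Phi(\kappa).
\]
Since $(w(1+y))'=w\Sigma\ge0$ and $\kappa'>0$, Lemma \ref{lembar} (iii) shows that $F>0$ and
$F'\ge0$.

If $\theta=0$, then all $z_i$ vanish at $\tau=0$. Thus $z_1=z_1'=z_1''=0$ and $z_1'''=-F<0$
there, contrary to $\Sigma\ge0$. Therefore $\theta>0$.

\medskip
\noindent\underline{Step 3.} \quad
Suppose that $\Sigma(\tau_c)=0$ for some $\tau_c\in(0,\tau_*)$, and let $y_c=y(\tau_c)<y_*$.
In $[0,\tau_c]$, the function $y$ increases and $Z$ decreases. On this interval we thus have,
by (\ref{B12}),
\[
  S\ge\frac{B_2(y_c)}{y_c}-\rho\ge\frac{r\ell B_0}{y_*}-5r
  \ge\frac r{1-r}\Big(\frac{99}4+57r+\frac{101}4r^2\Big)\ge\frac{106r^2}{1-r}.
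\]
Consider the functional
\[
  \cE=z_2z_3+\frac a2z_2^2-\frac S2z_1^2+Fz_1.
\]
With $z=z_3+az_2$, we obtain from (\ref{zsys}) and $S'=-(1-2y)(S+\rho)$ that
\[
  \cE'-\lambda\cE=z^2-(bz_1+\lambda z_2)z+\frac{a\lambda}2z_2^2+\eta z_1z_2
  +\frac D4z_1^2+F'z_1.
\]
The right-hand side is nonnegative by Lemma \ref{lemform}. Since
$\cE(0)=\frac a2z_2^2(0)>0$, we conclude that $\cE(\tau_c)>0$. This is impossible, because
$z_1(\tau_c)=z_2(\tau_c)=0$.
\qed

\section{Trapped solutions of the approximate problems}\label{sec.top}

\begin{lem}[Existence of a trapped solution]\label{lemtrap}
  For each small $\eps>0$ there is $(r,\theta)\in[0,1]^2$ such that the solution of
  (\ref{sys}), (\ref{data}) stays in $\cR$ on its whole forward interval of existence.
  This solution satisfies $y>0$ for $\tau>0$.
\end{lem}
\proof
The last assertion follows from $y'\ge G(y)$ and Lemma \ref{lemKZ}, since the solution with
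$(r,\theta)=(0,0)$ leaves $\cR$. To prove the first one, assume that every solution leaves $\cR$.

Let $\cC$ be the set of parameters for which there is a $\tau_*$ in the interval of existence
such that the solution lies in $\cR$ on $[0,\tau_*]$ and $U(\tau_*)=Z(\tau_*)$. These solutions
are admissible. The time $\tau_*$ is positive, and it is unique by (\ref{faces}).
If a solution is outside $\cR$ at some time, then so are the solutions for all nearby
parameters. Our assumption and continuous dependence therefore imply that $\cC$ is closed and
that $\tau_*$ is continuous on $\cC$. Hence the following subsets of $\cC$ are closed:
\[
  \cC_0=\big\{X=\max\{0,B(y)\}\mbox{ at }\tau_*\big\},\qquad
  \cC_1=\big\{X=U\mbox{ at }\tau_*\big\}.
\]
They are also disjoint. Indeed, at a common point we would have $U=X=B>0$ and $\Sigma'\le0$ at
$\tau_*$, whereas (\ref{Sigma}) then requires $U\ge B_1\ge3B$.

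We next inspect the sides of the square. By Lemma \ref{lemcontact} and (\ref{faces}), the only
point of $\cC$ on the sides $\theta=0$, $r=1$, and $\theta=1$ is $(0,0)$, which lies in
$\cC_0$. By Lemma \ref{lemKZ}, no other point of the side $r=0$ lies in $\cC_0$. The same lemma
and continuous dependence show that $(0,\theta)\in\cC$ for all small $\theta$.

Now let $(r,\theta)\in\cC\setminus(\cC_0\cup\cC_1)$, so that $0<\theta<1$. By Lemmas
\ref{lemKZ} and \ref{lemcontact} and by (\ref{faces}), the strict inequalities $y>0$,
$\Sigma>0$, and $0<X<U$ hold in $(0,\tau_*]$. They persist for nearby parameters; near
$\tau=0$ this follows from $\Sigma'(0)>0$ and $y'=G(y)+\Sigma$. As the face $U=Z$ is crossed
transversally, $(r,\theta)$ is an interior point of $\cC$ relative to the square.

Choose a continuous function $g:\cC\to[0,1]$ with $g=0$ on $\cC_0$ and $g=1$ on $\cC_1$, and
put $g=1$ outside $\cC$. By the preceding paragraph, $e^{2\pi ig}$ is continuous on the square.
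It equals $1$ on three sides. On the side $r=0$, the function $g$ itself is continuous, with
$g(0,0)=0$ and $g(0,1)=1$. So $e^{2\pi ig}$ has nonzero winding number along the boundary of the
square, which is a contradiction.
\qed

\section{The profile before blow-up}\label{sec.before}

We first show that every trapped solution ends in a front. Below, $c$ and $C$ denote
positive constants which may change from line to line.

\begin{lem}[Formation of a front]\label{lemfront}
  Suppose that a solution of (\ref{sys}) with $y(\tau_0)>0$ stays in $\cR$ on its maximal
  forward interval $[\tau_0,\tau_*)$. Then $\tau_*<\infty$ and the solution is admissible.
  As $\tau\nearrow\tau_*$, the functions $w'$, $K$, and $Q$ tend to zero, and
  \begin{equation}\label{front}
    w^2\sim\frac8{75}e^{-\tau_*}(\tau_*-\tau)^3.
  \end{equation}
\end{lem}
\proof
The function $v=1/w$ satisfies $v'=yv$ and $v''=(X-B_0+(d+1)y)v$. If $\tau_*=\infty$, then
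$y'\ge G(y)$ shows that $y$ exceeds $\frac52$ eventually. If $\tau_*<\infty$, then $v$ is
unbounded, for otherwise $Z$, $U$, $X$, and then $y$ would be bounded. In that case $y$ is
unbounded as well. So $v\to\infty$ in both cases, and after increasing $\tau_0$ we may assume
that
\begin{equation}\label{v}
  y\ge\frac52,\qquad Kv^4\le v''\le Kv^4+6v'.
\end{equation}
The ratio $h=U/Z$ solves $h'=(r+1+y)h-y$. Thus $h'\le-y/10$ whenever $h\le\frac12$. Since
$h\ge0$ and $\int y\,d\tau=\infty$, we must have $h>\frac12$. As $K\ge0$, (\ref{KQ}) gives
\begin{equation}\label{Kint}
  K(\tau)\ge\int_\tau^{\tau_*}e^{-\ell(\sigma-\tau)}Q(\sigma)\,d\sigma,
  \qquad Q=he^{-\tau}w.
\end{equation}

For large $j$, define $\tau_j$ by $v(\tau_j)=2^j$, and let $\Delta_j=\tau_{j+1}-\tau_j$. Then
$\Delta_j<1$ and $e^{\tau_j}\le C2^j$, and the convexity of $v$ gives
$\Delta_j\le2\Delta_{j-1}$. By (\ref{v}) and (\ref{Kint}), we have
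$v''\ge c\,8^je^{-\tau_j}\Delta_j$ in $[\tau_{j-1},\tau_j]$. Integrating twice, we find
\[
  \Delta_j^3\le4\Delta_j\Delta_{j-1}^2\le C4^{-j}e^{\tau_j}.
\]
This first implies $\tau_*<\infty$, and then $\tau_*-\tau\le Cv^{-2/3}$.

Now $0\le K\le Q\le e^{-\tau}w\to0$. So the solution is admissible, equality holds in
(\ref{Kint}), and $h\to1$ by (\ref{mass}). In particular $K\le Cv^{-5/3}$. Then (\ref{v}) gives
$(e^{-12\tau}v'^2)'\le Cv^{7/3}v'$, whence $v'\le Cv^{5/3}$. It follows that $w'\to0$ and that
$H=(\tau_*-\tau)^{3/2}v$ stays between two positive constants.

Regard $H$ as a function of $s=-\ln(\tau_*-\tau)$, and let $H_-$ and $H_+$ be its lower and
upper limits as $s\to\infty$. By (\ref{v}),
\[
  H_{ss}+4H_s+\frac{15}4H=(\tau_*-\tau)^{-5/2}KH^4+o(1).
\]
There is a sequence $s_j\to\infty$ along which $H\to H_-$, $H_s\to0$, and
$\liminf H_{ss}\ge0$. Moreover, (\ref{Kint}) with equality shows that
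$(\tau_*-\tau)^{-5/2}K\le\frac25e^{-\tau_*}/H_-+o(1)$. Hence $H_-^2\ge\frac{75}8e^{\tau_*}$.
The symmetric argument gives $H_+^2\le\frac{75}8e^{\tau_*}$, and (\ref{front}) follows.
\qed

\begin{lem}[The limit $\eps\to0$]\label{lemlimit}
  There exist $r\in(0,1)$ and a solution of (\ref{sys}) with values in $\cR\cap\{y>0\}$ whose
  maximal interval of existence is $(-\infty,\tau_*)$, $\tau_*<\infty$. It satisfies $w\to1$ as
  $\tau\to-\infty$, and $K$ and $Q$ are bounded.
\end{lem}
\proof
\underline{Step 1.} \quad We pass to the limit.
Translate the solutions from Lemma \ref{lemtrap} so that $y(0)=\frac12$, and denote their initial
times by $-T_\eps$. By Lemma \ref{lemfront} and (\ref{flux1}),
\[
  \tfrac34\le X(0)\le U(0)\le Z(0)\le5U(0).
\]
We claim that $U(0)$ is bounded independently of $\eps$. In $[-T_\eps,0]$ we have
$U'\le\frac52U$, so that $U(\tau)\ge U(0)e^{5\tau/2}$. Since $U(-T_\eps)\le17$, either
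$U(0)\le17e^5$ or $T_\eps\ge2$. In the latter case, $X'\le\frac{15}2X-U$ implies $X\ge cU(0)$ in
$[-2,-1]$. The first equation in (\ref{sys}) gives $\int_{-2}^{-1}X\,d\tau\le\frac12+B_0$, and
the claim follows.

Next, $Z(\tau)\le Z(0)e^{-\tau}$ in $[-T_\eps,0]$. This bounds the solutions locally uniformly
for $\tau\le0$. It also forces $T_\eps\to\infty$, because $Z(-T_\eps)\ge5/\eps$. Along a
subsequence, the parameters $r$ and the values at $\tau=0$ converge. The limit solution exists
for all $\tau\le0$ and lies in $\cR$ as long as it exists, so Lemma \ref{lemfront} applies to it.

From $y'\ge y$ we get $y\le\frac12e^\tau$ for $\tau\le0$. If $y$ had a zero, it would vanish on
a half-line, hence everywhere by analyticity. So $y>0$, and $w$ has a finite positive limit at
$-\infty$. After a translation, this limit is $1$. The first equation in (\ref{sys}) shows that
\begin{equation}\label{avg}
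  \int_{\tau-1}^\tau K\,d\sigma\to B_0\qquad\mbox{as }\tau\to-\infty.
\end{equation}
By (\ref{beta}), the positive function $\beta=w^3Zy=-e^{-\tau}w'$ is nondecreasing while
$y\le\frac12$. Let $\beta_0$ be its limit at $-\infty$. Since $K$ and $Q$ vanish at $\tau_*$,
(\ref{KQ}) yields
\begin{equation}\label{repr}
  Q=\int_\tau^{\tau_*}e^{-r(\sigma-\tau)}\beta\,d\sigma,\quad
  K=\int_\tau^{\tau_*}e^{-\ell(\sigma-\tau)}Q\,d\sigma,\quad
  K'=\int_\tau^{\tau_*}e^{-\ell(\sigma-\tau)}Q'\,d\sigma.
\end{equation}
If $r>0$, it follows that $Q\to\beta_0/r$ and $K\to\beta_0/(r\ell)=B_0$ as $\tau\to-\infty$.
In particular, both functions are then bounded.

\medskip
\noindent\underline{Step 2.} \quad We show that $r\ne0$.
Suppose that $r=0$. Then $Q'=-\beta$, and (\ref{repr}) gives $-K'(\tau)\ge e^{-6}\beta(\tau+1)$
near $-\infty$. Hence $K$ is monotone there, with limit $B_0$ by (\ref{avg}), and
\[
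  B_0-K(\tau)\ge e^{-6}\beta(\tau).
\]
On the other hand, $1-w\le e^\tau\beta$ and $y=e^\tau\beta/w$. Therefore
\[
  B_0-K\le B_0-w^3B(y)\le Ce^\tau\beta.
\]
Since $\beta>0$, these two estimates are incompatible as $\tau\to-\infty$.

\medskip
\noindent\underline{Step 3.} \quad We show that $r\ne1$.
Suppose that $r=1$. Then $\beta_0=\frac{33}2$, and each of $\kappa$, $y$, and $1-w$ is
asymptotic to $\beta_0e^\tau$. By (\ref{flux2}), $-Q'=\beta-Q\le\frac{11}7\kappa\beta$ while
$y\le\frac12$. Thus (\ref{repr}) gives $-K'\le(\frac{11}{35}\beta_0^2+o(1))e^\tau$, and so
$K\ge B_0-6\beta_0e^\tau$ near $-\infty$. But
\[
  w^3B(y)=B_0-\Big(\frac{53}4+o(1)\Big)\beta_0e^\tau.
\]
By (\ref{beta}), we obtain $\beta'=Z(K-w^3B)\ge7\beta_0$ near $-\infty$. This contradicts the
positivity of $\beta$.
\qed

\section{The profile after blow-up}\label{sec.after}

In this section $\nu\in(\frac{11}{10},\frac76)$ is arbitrary. For $t>0$ we write
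\begin{equation}\label{ansatz2}
  u=x^{-\nu}W(s),\qquad e^s=xt^{-d},
\end{equation}
and dots denote derivatives with respect to $s$. We redefine $X$, $U$, and $Z$ by
\begin{equation}\label{vars2}
  p=-\frac{xu_x}u=\nu-\frac{\dot W}W,\qquad J=x^{9/2}u^3X,\qquad J_x=x^{7/2}u^3U,\qquad
  Z=\frac{d\,e^{s/d}}{W^2}.
\end{equation}
Then (\ref{0}) is equivalent to
\begin{equation}\label{sys2}
  \begin{aligned}
    \dot p&=X-p(p-1), &\qquad \dot X&=\big(3p-\tfrac92\big)X+U,\\
    \dot U&=\big(3p-\tfrac72\big)U+Z(p-\nu), & \dot Z&=2(p-1)Z.
  \end{aligned}
\end{equation}
The Kolmogorov-Zakharov spectrum corresponds to the equilibrium
$O=(\frac76,\frac7{36},\frac7{36},0)$. Once more, the main point is to exclude a grazing contact.

\begin{lem}[Absence of contacts after blow-up]\label{lemtouch}
  Let a solution of (\ref{sys2}) with $Z>0$ tend to $O$ as $s\to-\infty$, and suppose that
  $\nu\le p\le\frac76$ in $(-\infty,s_0]$. Then $p-\nu$ and $\dot p$ do not both vanish at $s_0$.
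\end{lem}
\proof
Eliminating $X$ and $U$, we find that $Y=p-\nu$ solves
\[
  \dddot Y+(7-4p)\ddot Y-\dot Y^2+\Big(\frac{31}4+p-6p^2\Big)\dot Y+f(p)=ZY,
\]
where $f(p)=p(p-1)(\frac92-3p)(\frac72-3p)$. Suppose that $Y(s_0)=\dot Y(s_0)=0$, and write
$\langle g\rangle=\int_{-\infty}^{s_0}e^sg\,ds$. We multiply the equation by $-e^s(\dot Y+Y)$ and
integrate by parts. All boundary terms vanish, and we obtain
\[
  \Big\langle\ddot Y^2-\dot Y^3+\Big(6p^2-7p+\frac34-3Y\Big)\dot Y^2+V(p)
  +\Big(\frac32-p\Big)ZY^2\Big\rangle=0.
\]
Here $V(\nu)=0$ and
\[
  V_p=\Big(\frac74+5p-6p^2-f_p\Big)(p-\nu)=(p-1)(7-6p)\Big(6p-\frac52\Big)(p-\nu),
\]
so that $V\ge0$ in $[\nu,\frac76]$. Since
$-\langle\dot Y^3\rangle=\langle2Y\dot Y\ddot Y+Y\dot Y^2\rangle$, it follows that
\[
  \Big\langle(\ddot Y+Y\dot Y)^2+\Big(6p^2-7p+\frac34-2Y-Y^2\Big)\dot Y^2
  +\Big(\frac32-p\Big)ZY^2\Big\rangle\le0.
\]
As $p\ge\frac{11}{10}$ and $Y\le\frac1{15}$, the coefficient of $\dot Y^2$ is at least
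$\frac{31}{100}-\frac{31}{225}>0$. Hence $Y\equiv0$, contrary to $p\to\frac76$.
\qed

\begin{lem}[Existence of the condensation profile]\label{lemafter}
  There is a solution of (\ref{sys2}) on $\R$ with $Z>0$ and $\nu<p\le\frac76$ which tends to $O$
  exponentially as $s\to-\infty$. The functions $X$ and $U$ are positive and bounded, and
  $W\to1$ as $s\to\infty$.
\end{lem}
\proof
The eigenvalues at $O$ are $\frac13$, $-1$, and $\frac16(-4\pm\sqrt{37})$. The last two belong to
the invariant plane $\{Z=0,\ U=X\}$. So the local unstable manifold is two-dimensional, and it
meets $\{Z=0\}$ transversally along a curve in that plane. On one branch of this curve
$p>\frac76$. On the other one, $p<\frac76$ and $\dot p<0$. Join the two branches by a path in the
manifold whose interior lies in $\{Z>0\}$. We use its points as data at $s=0$, and we take it so
close to $O$ that $p>\nu$ for all $s\le0$.

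Let $\mathcal A$ consist of those points of the path for which there is $s_0$ with
$p(s_0)>\frac76$ and $p>\nu$ in $(-\infty,s_0]$. Let $\mathcal B$ consist of those for which
$p<\nu$ somewhere. Both sets are relatively open. We have
\[
  \frac d{ds}(U-X)=\Big(3p-\frac92\Big)(U-X)+Z(p-\nu).
\]
Integrating from $-\infty$, we see that $U\ge X$ as long as $p\ge\nu$. In this range,
therefore, $X>0$ and
\begin{equation}\label{pineq}
  \ddot p+(2p-1)\dot p=\dot X\ge3\Big(p-\frac76\Big)X.
\end{equation}
A solution from $\mathcal A$ has $p>\frac76$ and $\dot p>0$ at some point before $s_0$. By
(\ref{pineq}), $p$ increases from then on. Hence $\mathcal A\cap\mathcal B=\emptyset$.

The first endpoint of the path lies in $\mathcal A$. For the second one, equality holds in
(\ref{pineq}), so $p$ keeps decreasing. If it stayed above $\nu$, we would have $X\to0$ and
$\dot p\le X-\nu(\nu-1)$, which is impossible. So the second endpoint lies in $\mathcal B$.
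By connectedness, some interior point lies in neither set. By Lemma \ref{lemtouch}, the
corresponding solution satisfies $\nu<p\le\frac76$. It is global, since the last three equations
in (\ref{sys2}) are linear for given $p$.

The first equation in (\ref{sys2}) bounds the integrals of $X$ over unit intervals. Together
with $\dot X\ge-\frac15X$, this bounds $X$. In the same way, the second equation and
$\dot U\ge-\frac15U$ bound $U$. The third equation then gives
$\int_s^{s+1}Z(p-\nu)\,d\sigma\le C$. As $Z\ge ce^{s/d}$ for $s\ge0$, the function
$p-\nu=-\dot W/W$ is integrable at $+\infty$. Thus $W$ has a positive limit, which becomes $1$
after a translation of the solution.
\qed

\section{Proof of Theorem \ref{theo}}\label{sec.proof}

Take $r\in(0,1)$ and $w$ from Lemma \ref{lemlimit}, and extend $w$ by zero for $\tau\ge\tau_*$.
Then $\nu\in(\frac{11}{10},\frac76)$, and we take $W$ from Lemma \ref{lemafter} for this value of
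$\nu$. Define $u$ by (\ref{ansatz}) for $t<0$, by (\ref{ansatz2}) for $t>0$, and by
$u(x,0)=x^{-\nu}$. Since $w(-\infty)=W(\infty)=1$, the function $u$ is continuous for $x>0$.
It is nondecreasing in $t$ because $w'\le0$ and $\dot W<0$. It has the asserted form, with
\[
  \phi_-(\xi)=\xi^{-\nu}w\Big(-\frac1d\ln\xi-4\ln d\Big),\qquad
  \phi_+(\xi)=\xi^{-\nu}W(\ln\xi).
\]

Define $\xi_0$ by $e^{\tau_*}=d^{-4}\xi_0^{-1/d}$, so that $\tau_*-\tau=\frac1d\ln(\xi/\xi_0)$.
The statements about $\phi_-$, $J$, and $J_x$ in (i) follow from Lemma \ref{lemfront} and
(\ref{JKQ}). We put $M(t)=0$ for $t\le0$.

Since $p\to\frac76$ exponentially as $s\to-\infty$, we have $\phi_+(\xi)\sim A\xi^{-7/6}$ with
some $A>0$. For $t>0$, this means that $u\sim At^{r/3}x^{-7/6}$ as $x\searrow0$. By (\ref{vars2}),
\[
  J(0+,t)=0,\qquad J_x(0+,t)=\frac7{36}A^3t^r.
\]
We put $M(t)=\int_0^tJ_x(0+,\sigma)\,d\sigma$ for $t>0$. As $r+1=\gamma$, this is the formula
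in (ii).

It remains to verify (\ref{0w}). Let $\varphi\in C_0^\infty([0,\infty)\times\R)$ and
\[
  I(t)=M(t)\varphi(0,t)+\int_0^\infty x^{1/2}u\varphi\,dx.
\]
The function $I$ is continuous on $\R$ by dominated convergence, since $u$ is monotone in $t$
and $x^{1/2}u(\cdot,t)$ is locally integrable. For $t\ne0$ we may differentiate under the
integral, because $u$ is of class $C^1$ for $t<0$, and $0\le u_t\le Cu/t$ for $t>0$. We then
integrate by parts twice. For $t<0$, the boundary terms at the front vanish. For $t>0$, the only
boundary term is $-J_x(0+,t)\varphi(0,t)$, and it cancels the term containing the derivative of
$M$. Hence
\[
  \frac{dI}{dt}=M(t)\varphi_t(0,t)+\int_0^\infty\big(x^{1/2}u\varphi_t+J\varphi_{xx}\big)dx
  \qquad\mbox{for }t\ne0.
\]
Finally, $0\le J\le Cx^{9/2-3\nu}$ for $t<0$, and $0\le J\le Cx^{9/2}u^3$ for $t>0$. So $J$ is
locally bounded in $[0,\infty)\times\R$, and integration over $t$ gives (\ref{0w}).
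\qed

\begin{thebibliography}{99}
\small

\bibitem{AG93} D.~G. Aronson and J. Graveleau. A self-similar solution to the focusing problem
for the porous medium equation. {\em European J. Appl. Math.} 4 (1993), 65--81.

\bibitem{BPW92} F. Bernis, L.~A. Peletier, and S.~M. Williams. Source type solutions of a fourth
order nonlinear degenerate parabolic equation. {\em Nonlinear Anal.} 18 (1992), 217--234.

\bibitem{CP04} C. Connaughton and Y. Pomeau. Kinetic theory and Bose-Einstein condensation.
{\em C. R. Physique} 5 (2004), 91--106.

\bibitem{DNPZ92} S. Dyachenko, A.~C. Newell, A. Pushkarev, and V.~E. Zakharov. Optical turbulence:
weak turbulence, condensates and collapsing filaments in the nonlinear Schr\"odinger equation.
{\em Physica D} 57 (1992), 96--160.

\bibitem{EV15} M. Escobedo and J.~J.~L. Vel\'azquez. Finite time blow-up and condensation for the
bosonic Nordheim equation. {\em Invent. Math.} 200 (2015), 761--847.

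\bibitem{EV26} M. Escobedo and J.~J.~L. Vel\'azquez. On the onset of correlations in wave
turbulence close to singularities. Preprint, 2026, arXiv:2605.02540.

\bibitem{GNMSC14} V.~N. Grebenev, S.~V. Nazarenko, S.~B. Medvedev, I.~V. Schwab, and
Yu.~A. Chirkunov. Self-similar solution in the Leith model of turbulence: anomalous power law and
asymptotic analysis. {\em J. Phys. A} 47 (2014), 025501.

\bibitem{JPR06} C. Josserand, Y. Pomeau, and S. Rica. Self-similar singularities in the kinetics
of condensation. {\em J. Low Temp. Phys.} 145 (2006), 231--265.

\bibitem{JW1} A. J\"ungel and M. Winkler. A degenerate fourth-order parabolic equation modeling
Bose-Einstein condensation. Part I: Local existence of solutions.
{\em Arch. Ration. Mech. Anal.} 217 (2015); arXiv:1401.0910.

\bibitem{JW2} A. J\"ungel and M. Winkler. A degenerate fourth-order parabolic equation modeling
Bose-Einstein condensation. Part II: Finite-time blow-up.
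{\em Comm. Partial Differential Equations} 40 (2015); arXiv:1401.0911.

\bibitem{LLPR01} R. Lacaze, P. Lallemand, Y. Pomeau, and S. Rica. Dynamical formation of a
Bose-Einstein condensate. {\em Physica D} 152--153 (2001), 779--786.

\bibitem{RSC74} R. Reissig, G. Sansone, and R. Conti. {\em Non-linear Differential Equations of
Higher Order.} Noordhoff, Leyden, 1974.

\bibitem{ST97} D.~V. Semikoz and I.~I. Tkachev. Condensation of bosons in the kinetic regime.
{\em Phys. Rev. D} 55 (1997), 489--502.

\bibitem{Spo10} H. Spohn. Kinetics of the Bose-Einstein condensation. {\em Physica D} 239 (2010),
627--634.

\bibitem{TMGN22} S. Thalabard, S. Medvedev, V. Grebenev, and S. Nazarenko. Inverse cascade
anomalies in fourth-order Leith models. {\em J. Phys. A} 55 (2022), 015702.

\bibitem{Waz47} T. Wa\.zewski. Sur un principe topologique de l'examen de l'allure asymptotique
des int\'egrales des \'equations diff\'erentielles ordinaires. {\em Ann. Soc. Polon. Math.} 20
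(1947), 279--313.

\end{thebibliography}
\end{document}
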